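\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Classification of Reductions of Derivative Nonlinear Schr\"odinger-Type Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the reductions $r=F[q]$ of the generalized Kaup--Newell hierarchies, where $F$ is any power series, vanishing at $q=0$, in finitely many $x$-derivatives of $q$ and $\bar q$ taken at finitely many reflected, shifted or rescaled points. Besides the known linear reductions, every hierarchy has nonlinear reductions of first order, among them reverse-time ones. Reductions of second order exist only for the Chen--Lee--Liu hierarchy, and there are none of higher order. The classification is complete in the scalar case. For the vector hierarchies it covers all complex or nonlocal reductions of this form.

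\medskip\noindent
\emph{Keywords:} DNLS-type equations, nonlocal reduction, B\"acklund transformation.
\end{abstract}

\section{Introduction: reductions of the derivative NLS-type equations}

The derivative nonlinear Schr\"odinger (DNLS) equation models Alfv\'en waves in plasmas and the self-steepening of short optical pulses. Its three standard integrable forms are due to Kaup and Newell (KN) \cite{KN}, to Chen, Lee and Liu (CLL) \cite{CLL}, and to Gerdjikov and Ivanov (GI) \cite{GI}. They are also called DNLSI, II and III. All three come from one family of coupled systems \cite{K,WH}:
\begin{equation}\label{fam}
\begin{aligned}
q_t&=\tfrac i2q_{xx}+(\tfrac12-i\alpha)(q^2r)_x-i\alpha q^2r_x+(\tfrac\alpha2-2i\alpha^2)q^3r^2,\\
r_t&=-\tfrac i2r_{xx}+(\tfrac12-i\alpha)(qr^2)_x-i\alpha r^2q_x-(\tfrac\alpha2-2i\alpha^2)q^2r^3.
\end{aligned}
\end{equation}
One takes $\alpha=0,-\frac i4,-\frac i2$, respectively, and imposes $r=-\bar q$.

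Wu and He \cite{WH} derived the hierarchy of \eqref{fam}, the \emph{generalized KN hierarchy}, from a loop algebra splitting. For purely imaginary $\alpha$ they showed that all flows admit $r=\pm\bar q$. They also showed that the even flows admit $r=\pm i\bar q(-x,t)$, an analogue of the nonlocal reduction of Ablowitz and Musslimani \cite{AM13}. They left the B\"acklund transformations and the vector case to later work.

The list of nonlocal reductions has grown since. Reverse space-time reductions appear in \cite{AM17} and shifted ones in \cite{AM21}. Multi-component DNLS systems are treated in \cite{G,GGI}, and multi-place reductions of multi-component NLS systems in \cite{GP}. G\"urses, Pekcan and Zheltukhin \cite{GPZ} derived nonlocal reductions from discrete scaling symmetries. In these works, as in Mikhailov's reduction group method \cite{M} with constant automorphisms, the constraint is assumed from the start to be linear and free of derivatives. This raises a question: which reductions exist when that assumption is dropped?

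We answer it for constraints $r=F[q]$ with $F[0]=0$. The series $F$ may be nonlinear, may contain derivatives of any finite order, and may involve $q$ and $\bar q$ at any finite number of points $(ax+x_0,bt+t_0)$. Theorem \ref{main} shows that each such reduction of a scalar flow of order at least two consists of one involution and a chain of $d$ elementary B\"acklund transformations. The possible lengths are
\[
d=0,1\quad\text{for every }\alpha,\qquad d=2\quad\text{for the CLL hierarchy only}.
\]
The linear reductions are the case $d=0$, so we obtain a converse to the theorems of \cite{WH}. The cases $d=1,2$ give further reductions. For instance, the even flows of the scalar KN hierarchy have no reverse-time reduction free of derivatives, but they all admit
\[
r(x,t)=-4i\,\frac{\p}{\p x}\left(\frac{q(x,-t)}{1+\sqrt{1+4q(x,t)q(x,-t)}}\right).
\]
The same classification holds for the complex or nonlocal reductions of the vector hierarchies.

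Several of our tools are known. The idea of obtaining a reduction from a B\"acklund-type relation goes back to Calogero and Degasperis \cite{CD}. The elementary transformation of the CLL system is a flow of the Ablowitz--Ladik lattice \cite{V,T15}, and closely related modified systems are constructed in \cite{ASY,T11}. We use the symbolic method \cite{SW} and a resonance argument in the spirit of Zakharov and Schulman \cite{ZS}. The contribution of this paper is the classification, including the exact bound on $d$.

Sec.~2 recalls the hierarchies and their symmetries. In Sec.~3 we construct chains of B\"acklund transformations and decide which of them have finite differential order. The classification is proved in Sec.~4, and the reductions are written out in Sec.~5. The last section discusses the results and the cases that remain open.

\section{Generalized KN hierarchies}

Let $q$ and $r$ take values in $\C^N$. Write $\la u,v\ra=u^Tv$ and $\p=\p_x$, and put
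\[
r=2ip,\qquad \gamma=4i\alpha-1,\qquad \rho=\la p,q\ra .
\]
Thus $\gamma$ is real exactly when $\alpha$ is purely imaginary. Let $X_2$ be the flow
\begin{equation}\label{X2}
\begin{aligned}
q_t&=q_{xx}+2\la p,q_x\ra q-2\gamma\rho q_x-2\gamma\la p_x,q\ra q-\gamma(1+\gamma)\rho^2q,\\
p_t&=-p_{xx}+2\la p_x,q\ra p-2\gamma\rho p_x-2\gamma\la p,q_x\ra p+\gamma(1+\gamma)\rho^2p.
\end{aligned}
\end{equation}
For $N=1$ the flow $\frac i2X_2$ is \eqref{fam}, and $\gamma=-1,0,1$ give KN, CLL and GI. For every $N$, the value $\gamma=-1$ gives the vector KN system and $\gamma=0$ gives a vector CLL system.

The members of this family are gauge equivalent \cite{K,TW}. If $(Q,P)$ solves \eqref{X2} with $\gamma=0$, then $\rho_t=J_x$, where $J=\la P,Q_x\ra-\la P_x,Q\ra+\rho^2$. Direct substitution shows that
\begin{equation}\label{gauge}
(q,p)=(\Theta Q,\Theta^{-1}P),\qquad \Theta_x=\gamma\rho\Theta,\quad \Theta_t=\gamma J\Theta,
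\end{equation}
solves \eqref{X2} with parameter $\gamma$.

We need only one standard fact about the higher flows: \emph{for each $j\ge1$ there is a flow $X_j$, given by differential polynomials without constant term, which commutes with $X_2$ and has linear part $(\p^jq,(-1)^{j-1}\p^jp)$.} For $\gamma=-1$ these flows form the KN hierarchy of $\C P^N$ \cite{KN,F}. Each of them has $\rho$ as a conserved density, so the gauge transformation carries them to every $\gamma$. For $N=1$ they are the flows of \cite{WH}, up to constant factors.

For a polynomial $\omega(k)=\sum_{j\ge1}\omega_jk^j$, write the flow $X_\omega=\sum\omega_jX_j$ as
\[
q_t=K(q,p),\qquad p_t=L(q,p).
\]
Its linear part is $(\omega(\p)q,\omega^*(\p)p)$, where $\omega^*(k)=-\omega(-k)$. The \emph{$j$-th flow} of \cite{WH} has $\omega=(i/2)^{j-1}k^j$. Throughout the paper $\deg\omega\ge2$.

\subsection{Symbols}

By a \emph{series} we mean a formal sum $E=\sum E_n$, where $E_n$ is a homogeneous differential polynomial of degree $n$ in some independent vector variables. Let $y_1,\dots,y_n$ be a list of these variables, with repetitions allowed. Replace each variable $y$ by $\sum_{i:\,y_i=y}v_ie^{k_ix}$, keep the part of $E_n$ that is linear in every $v_i\in\C^N$, and delete the exponential. The result is the \emph{symbol} of $E_n$ at $(y_1,\dots,y_n)$. It is a polynomial in the $k_i$, and $E_n$ is determined by its symbols.

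\begin{lem}\label{nonres}
Let $D_0$ be a derivation commuting with $\p$ such that $D_0y=\omega_y(\p)y$ for each variable $y$. Let $\eta$ be a polynomial of degree at least two. Then $D_0-\eta(\p)$ is injective in each degree $n\ge2$.
\end{lem}

\begin{proof}
The operator multiplies the symbol by $\sum\omega_{y_i}(k_i)-\eta(\sum k_i)$. This polynomial is nonzero, because its mixed derivative in $k_1$ and $k_2$ is $-\eta''(\sum k_i)$.
\end{proof}

We call $\omega_y$ the \emph{dispersion} of $y$. Below, $D_0$ always denotes the linear part of the derivation under discussion.

A flow without constant term that commutes with $X_2$ is determined by its linear part. To see this, apply Lemma \ref{nonres} to the lowest part of the difference of two such flows. The symmetries of $X_2$ therefore pass to $X_\omega$. In particular,
\begin{equation}\label{phase}
K(\mu q,p/\mu)=\mu K(q,p),\qquad L(\mu q,p/\mu)=L(q,p)/\mu\qquad(\mu\ne0).
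\end{equation}
Hence $K$ and $L$ have no quadratic terms, $L(q,0)=0$, and the cubic part $L_3$ is quadratic in $p$ and linear in $q$.

For the flow $X_2$, the symbol of $L_3$ at $(p,p,q)$ is $2\Lambda_\gamma$, where
\begin{equation}\label{Lam}
\Lambda_\gamma(v_1,v_2,v_3)=\big(k_2-\gamma(k_1+k_3)\big)\la v_2,v_3\ra v_1+\big(k_1-\gamma(k_2+k_3)\big)\la v_1,v_3\ra v_2 .
\end{equation}
Put $\Omega=\omega^*(k_1)+\omega^*(k_2)+\omega(k_3)-\omega^*(k_1+k_2+k_3)$. For $\omega=k^2$ this equals $2(k_1+k_3)(k_2+k_3)$. The cubic part of $[X_2,X_\omega]=0$ then shows that, for the flow $X_\omega$, the symbol of $L_3$ at $(p,p,q)$ is
\begin{equation}\label{cubic}
\Omega\cdot\frac{\Lambda_\gamma(v_1,v_2,v_3)}{(k_1+k_3)(k_2+k_3)} .
\end{equation}

\subsection{Changes of variables}

Let $\Gamma$ be the group of operations $y\mapsto y^g$ of the two kinds
\[
y^g(x,t)=y(ax+x_0,bt+t_0),\qquad y^g(x,t)=\overline{y(ax+x_0,bt+t_0)} .
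\]
Here $a=a_g$, $b=b_g$, $x_0$ and $t_0$ are real, $ab\neq0$, and the product is defined by $y^{fg}=(y^f)^g$. For a scalar or matrix polynomial $M$, let $M^g(k)$ be $M(k/a)$, with conjugated coefficients if $g$ is of the second kind. Then $(M(\p)y)^g=M^g(\p)y^g$. Likewise, $\gamma^g$ is $\gamma$ or $\bar\gamma$. When necessary, we show the parameter $\gamma$ as a subscript of $K$ and $L$.

\begin{lem}\label{sym}
If $b\,\omega^g=\omega^*$, then
\[
b\,K_\gamma(q,p)^g=L_{\gamma^g}(-ap^g,q^g),\qquad -ab\,L_\gamma(q,p)^g=K_{\gamma^g}(-ap^g,q^g).
\]
\end{lem}

\begin{proof}
By inspection of \eqref{X2}, the substitution $(q,p)\mapsto(-ap^g,q^g)$ takes $X_2$ to a nonzero multiple of $X_2$ with parameter $\gamma^g$. It therefore takes $X_\omega$ to a flow commuting with the latter. By hypothesis this flow has the linear part of $X_\omega$, so it is $X_\omega$ with parameter $\gamma^g$.
\end{proof}

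\section{B\"acklund transformations of DNLS-type hierarchies}

In this section we relate two solutions $(q,p)$ and $(\tilde q,w)$ of the same flow by expressing $p$ and $\tilde q$ through $q$ and $w$.

Let $F$ and $G$ be vector series in $q,w$ without constant terms, with linear parts of the form $M(\p)w$ and $\tilde M(\p)q$. Define a derivation $D$ commuting with $\p$ by
\[
Dq=K(q,F),\qquad Dw=L(G,w).
\]
We call $(F,G)$ a \emph{B\"acklund pair} for $X_\omega$ if $DF=L(q,F)$ and $DG=K(G,w)$.

\begin{lem}\label{transfer}
A B\"acklund pair for $X_\omega$ is determined by its linear part. A B\"acklund pair for $X_2$ is a B\"acklund pair for every $X_\omega$.
\end{lem}

\begin{proof}
Suppose that two pairs first differ in degree $n\ge2$. Their differences in that degree are annihilated by $D_0-\omega^*(\p)$ and $D_0-\omega(\p)$, respectively. They vanish by Lemma \ref{nonres}, which proves the first statement.

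For the second, let the flows act on both $(q,p)$ and $(\tilde q,w)$. Take $q$, $w$, $Y=p-F$ and $Y'=\tilde q-G$ as variables. By hypothesis,
\[
X_2Y=-\p^2Y+R,\qquad X_2Y'=\p^2Y'+R',
\]
where $R$ and $R'$ have no linear terms and vanish at $Y=Y'=0$. Let $E$ and $E'$ be the values of $X_\omega Y$ and $X_\omega Y'$ at $Y=Y'=0$. They have no terms of degree below two, and we must show that they vanish.

Apply $X_\omega$ to the two equations, commute it with $X_2$, and set $Y=Y'=0$. If $n$ is the lowest degree occurring in $(E,E')$, we get $D_0E_n=-\p^2E_n$ and $D_0E_n'=\p^2E_n'$. Lemma \ref{nonres} gives $E_n=E'_n=0$, so $E=E'=0$.
\end{proof}

\subsection{The elementary transformation}

For $\kappa\in\C$, with $\rho=\la p,q\ra$ and $\tilde\rho=\la w,\tilde q\ra$, consider the relations
\begin{equation}\label{step}
\begin{aligned}
h^{-\gamma}\tilde q&=q_x-(\gamma\rho+\tilde\rho-\kappa h)\,q,\\
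h^{-\gamma}p&=-w_x-(\gamma\tilde\rho+\rho-\kappa h)\,w,\\
h&=1+h^{\gamma}\la w,q\ra .
\end{aligned}
\end{equation}
By the implicit function theorem, they determine $p=F_\kappa$, $\tilde q=G_\kappa$ and $h$ as analytic functions of $q,w,q_x,w_x$ near zero, with $h(0)=1$. The linear parts of $F_\kappa$ and $G_\kappa$ are $(\kappa-\p)w$ and $(\kappa+\p)q$.

\begin{prop}\label{elem}
The pair $(F_\kappa,G_\kappa)$ is a B\"acklund pair for every $X_\omega$. Moreover, $h_x=h(\tilde\rho-\rho)$.
\end{prop}

\begin{proof}
By Lemma \ref{transfer} it is enough to treat $X_2$.

First let $\gamma=0$. With $A=\tilde\rho-\kappa h$ and $B=\rho-\kappa h$, we have $\tilde q=q_x-Aq$ and $p=-w_x-Bw$. Pairing these with $w$ and $q$, respectively, gives
\begin{equation}\label{AB}
Z:=\la w,q_x\ra=h(A+\kappa),\qquad \la w_x,q\ra=-h(B+\kappa),\qquad h_x=h(A-B).
\end{equation}
The derivation is
\[
Dq=q_{xx}+Uq,\qquad Dw=-w_{xx}+Vw,
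\]
where $U=2\la p,q_x\ra=-2\la w_x,q_x\ra-2BZ$ and $V=2\la w_x,\tilde q\ra$. We have
\[
U+V=2\la p,\tilde q+Aq\ra-2\la p+Bw,\tilde q\ra=2(A\rho-B\tilde\rho)=2\kappa h_x .
\]
Consequently $2\la w,\tilde q_x\ra=2\tilde\rho_x-V=U+2A_x$. Next,
\begin{align*}
Dh&=\big(h_x-2\la w_x,q\ra\big)_x+(U+V)(h-1)=h_{xx}+2(Bh)_x+2\kappa h_xh,\\
DZ&=\big(Z_x-2\la w_x,q_x\ra\big)_x+(U+V)Z+(h-1)U_x=Z_{xx}+2(BZ)_x+2\kappa h_xZ+hU_x .
\end{align*}
Since $A=Z/h-\kappa$, it follows that $DA=A_{xx}+2AA_x+U_x$. Therefore
\[
D\tilde q-\tilde q_{xx}=(U+2A_x)\tilde q+(U_x-DA+A_{xx}+2AA_x)q=2\la w,\tilde q_x\ra\tilde q ,
\]
which is the required equation for $\tilde q$. The equation for $p$ follows from the symmetry $q\leftrightarrow w$, $p\leftrightarrow\tilde q$, $\p\to-\p$, $D\to-D$.

For general $\gamma$, denote the fields of the case $\gamma=0$ by $Q,P,\tilde Q,W$, and adjoin an invertible element $\Theta$ satisfying \eqref{gauge}. Let $\tilde J$ be the current $J$ of $(\tilde Q,W)$. We have $\p\log h=\tilde\rho-\rho$. The series $D\log h-(\tilde J-J)$ is annihilated by $\p$ and has no constant term, so it is zero. Thus $\Theta h^\gamma$ is a gauge factor for $(\tilde Q,W)$, and both
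\[
(q,p)=(\Theta Q,\Theta^{-1}P),\qquad(\tilde q,w)=(\Theta h^\gamma\tilde Q,\Theta^{-1}h^{-\gamma}W)
\]
solve \eqref{X2}. In these variables the relations for $\gamma=0$ become \eqref{step}.

The required identities therefore hold after $q$ and $w$ are replaced by these expressions. On the lowest part of a series, this replacement only rescales the variables by $\Theta^{\pm1}$. It is thus injective, and the identities themselves hold.
\end{proof}

\subsection{Chains}

Let $d\ge0$, let $C\ne0$ be a constant $N\times N$ matrix, and put
\begin{equation}\label{M}
M(k)=(\kappa_1-k)\cdots(\kappa_d-k)\,C .
\end{equation}
Consider the chain
\begin{equation}\label{chain}
q_0=q,\qquad p_d=Cw,\qquad (p_{n-1},q_n)=(F_{\kappa_n},G_{\kappa_n})[q_{n-1},p_n]\quad(1\le n\le d).
\end{equation}
It has a unique solution in series without constant terms. Indeed, in each degree, $q_n-(\kappa_n+\p)q_{n-1}$ and $p_{n-1}-(\kappa_n-\p)p_n$ are determined by the lower degrees. Put
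\[
\cF[q,w]=p_0,\qquad\cG[q,w]=C^Tq_d .
\]

\begin{prop}\label{comp}
The pair $(\cF,\cG)$ is a B\"acklund pair for every $X_\omega$. Its linear part is $(M(\p)w,\,M(-\p)^Tq)$.
\end{prop}

\begin{proof}
The linear part is read off from \eqref{chain}. Again it suffices to treat $X_2$, for which
\begin{equation}\label{cov}
C^TK(y,Cw)=K(C^Ty,w),\qquad L(y,Cw)=C\,L(C^Ty,w).
\end{equation}
Put $E_n=Dq_n-K(q_n,p_n)$ and $E'_n=Dp_n-L(q_n,p_n)$. The definition of $D$ and \eqref{cov} give $E_0=E_d'=0$.

By Proposition \ref{elem} and the chain rule, $(E'_{n-1},E_n)$ is the image of $(E_{n-1},E_n')$ under the linearization of $(F_{\kappa_n},G_{\kappa_n})$. In the lowest degree in which any of these series has a term, this reads
\[
E_n=(\kappa_n+\p)E_{n-1},\qquad E'_{n-1}=(\kappa_n-\p)E'_n .
\]
Hence all $E_n$ and $E_n'$ vanish. The equations $E_0'=0$ and $E_d=0$, together with \eqref{cov}, are the assertion.
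\end{proof}

\subsection{Differential order}

Each link of \eqref{chain} has order one, but the data are prescribed at opposite ends. The series $\cF$ can therefore contain infinitely many derivatives.

\begin{prop}\label{order}
If $d\le1$, or if $d=2$ and $\gamma=0$, then $\cF$ is an analytic function, near zero, of the derivatives of $q$ and $w$ of order at most $d$. In all other cases $\cF$ contains derivatives of arbitrarily high order, and for $N=1$ so does $\cF[q,q]$.
\end{prop}

\begin{proof}
The cases $d=0,1$ are clear. Let $d=2$ and $\gamma=0$. By \eqref{AB}, $G_\kappa$ does not involve $w_x$ and $F_\kappa$ does not involve $q_x$. So
\[
q_1=G_{\kappa_1}[q,p_1],\qquad p_1=F_{\kappa_2}[q_1,Cw]
\]
is a system for $(q_1,p_1)$ that contains no derivatives of the unknowns. Its Jacobian at zero is the identity. Thus $q_1$ and $p_1$ are analytic in $q,w,q_x,w_x$, and $p_0=F_{\kappa_1}[q,p_1]$ has order two.

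We turn to the other cases. Choose vectors $u,v$ with $\la Cv,u\ra=1$. For $q\in\C u$ and $w\in\C v$ the chain reduces to the scalar chain, with $q_n\in\C u$ and $p_n\in\C\,Cv$. It is therefore enough to show that $\cF[q,q]$ has infinite order when $N=1$. The chain is then
\begin{equation}\label{sc}
\begin{aligned}
h_n^{1-\gamma}q_n&=\p q_{n-1}-\gamma q_{n-1}^2p_{n-1}+\kappa_nh_nq_{n-1},\\
h_n^{1-\gamma}p_{n-1}&=-\p p_n-\gamma p_n^2q_n+\kappa_nh_np_n,
\end{aligned}
\qquad h_n=1+h_n^\gamma q_{n-1}p_n .
\end{equation}
These equations are invariant under $(q_n,p_n)\mapsto(\mu q_n,p_n/\mu)$. They are also homogeneous when $\p$ and the $\kappa_n$ have weight $1$, $q_n$ has weight $n$, and $p_n$ has weight $1-n$. So each monomial of $\cF$ has $m$ factors $q$ and $m+1$ factors $w$, for some $m$, and its number of derivatives plus its degree in the $\kappa_n$ equals $d+m(d-1)$. The terms that survive at $\kappa_1=\dots=\kappa_d=0$ thus cannot cancel against other terms, even after we set $w=q$. We may assume that all $\kappa_n$ are zero.

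We now linearize at special solutions depending on a formal parameter $s$. A dot denotes a variation, and $\dot q_0=y$, $\dot p_d=Cy$. If $\cF[q,q]$ had finite order, the coefficients of the powers of $s$ in $\dot p_0$ would have bounded order in $y$.

\emph{Case $\gamma\neq0$, $d\ge2$.} Take $q_0=s$ and $p_d=Cs$, and let all other $q_n,p_n$ be zero. This solves \eqref{sc} with all $h_n=1$. The linearized equations give
\[
\dot q_d=\p^{d-1}\big(y_x-\gamma s^2\dot p_0\big),\qquad
\dot p_0=(-\p)^{d-1}\big(-Cy_x-\gamma C^2s^2\dot q_d\big).
\]
By induction, the coefficient of $s^{2m}$ in $\dot p_0$ is a nonzero multiple of $\p^{d+m(d-1)}y$. These orders are unbounded.

\emph{Case $\gamma=0$, $d\ge3$.} Take $q_0=sx$, $q_1=s$, $p_{d-1}=-Cs$ and $p_d=Csx$, and let all other $q_n,p_n$ be zero. This solves \eqref{sc}. All $h_n$ equal $1$, except that $h_2=1-Cs^2$ when $d=3$. Put $\epsilon=1/h_2$. The linearized equations give
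\begin{align*}
\dot q_1&=y_x-s^2x\,\dot p_1, & \dot q_{d-1}&=\epsilon\,\p^{d-2}\dot q_1,\\
\dot p_{d-1}&=-Cy_x+C^2s^2x\,\dot q_{d-1}, & \dot p_1&=\epsilon\,(-\p)^{d-2}\dot p_{d-1},
\end{align*}
and $\dot p_0=-\p\dot p_1$. Hence
\[
\dot p_1=\epsilon(-\p)^{d-2}\Big(-Cy_x+\epsilon\,C^2s^2x\,\p^{d-2}\big(y_x-s^2x\,\dot p_1\big)\Big).
\]
By induction, the coefficient of $s^{2m}$ in $\dot p_1$ has order exactly $(m+1)(d-2)+1$ in $y$. The nonconstant terms of $\epsilon$ contribute only lower orders. Again the orders are unbounded.
\end{proof}

\section{Local and nonlocal reductions}

We regard the functions $q^g$, $g\in\Gamma$, as independent variables, as is usual when the consistency of a nonlocal reduction is checked. The group $\Gamma$ acts on series in these variables in the natural way. Given a vector series $F$ without constant term, define a derivation $D_F$ commuting with $\p$ by
\[
D_Fq^g=b_g\,K(q,F)^g .
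\]
This is the time derivative along the reduced equation $q_t=K(q,F)$. We call $p=F$ a \emph{formal reduction} of $X_\omega$ if
\begin{equation}\label{red}
D_FF=L(q,F),
\end{equation}
that is, if the equation for $p$ follows from the reduced equation. We call it a \emph{reduction} if, in addition, $F$ involves only finitely many of the $\p^nq^g$. Convergence is not assumed.

Let $\sigma\in\Gamma$, with $a=a_\sigma$ and $b=b_\sigma$, and let $M\neq0$ be a matrix polynomial. We call $(\sigma,M)$ \emph{admissible} if
\begin{equation}\label{adm}
\sigma^2=\id,\qquad b\,\omega^\sigma=\omega^*,\qquad\gamma^\sigma=\gamma,\qquad M(k)^T=-aM^\sigma(-k).
\end{equation}

\begin{thm}\label{main}
Let $\gamma\in\C$, $N\ge1$ and $\deg\omega\ge2$.
\begin{enumerate}
\item[(a)] A formal reduction $F$ of $X_\omega$ is determined by its linear part. If $F\ne0$, this part is $M(\p)q^\sigma$ for an admissible pair $(\sigma,M)$. If moreover $N=1$ or $\sigma\ne\id$, then $M$ has the form \eqref{M}.
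\item[(b)] If $(\sigma,M)$ is admissible and $M$ has the form \eqref{M}, then $F=\cF[q,q^\sigma]$ is a formal reduction with linear part $M(\p)q^\sigma$.
\item[(c)] Suppose that $N=1$ or $\sigma\ne\id$. The series in (b) is a reduction if and only if $d\le1$, or $d=2$ and $\gamma=0$. In these cases it converges near zero and has order $d$.
\end{enumerate}
\end{thm}

Part (a) comes from the terms of degree at most three in \eqref{red}. Parts (b) and (c) come from the chains of Sec.~3.

\subsection{Necessary conditions}

If two formal reductions first differ in degree $n\ge2$, their difference in that degree is annihilated by $D_0-\omega^*(\p)$. So Lemma \ref{nonres} gives uniqueness. Since $F=0$ is a reduction, every other formal reduction has a nonzero linear part
\[
F_1=\sum_{g\in S}M_g(\p)q^g,\qquad M_g\ne0 .
\]
The variable $q^g$ has dispersion $b_g\omega^g$. The linear part of \eqref{red} says that $b_g\omega^g=\omega^*$ for $g\in S$, and the quadratic part gives $F_2=0$. By Lemma \ref{sym}, the cubic part is
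\begin{equation}\label{deg3}
\big(D_0-\omega^*(\p)\big)F_3=L_{\gamma,3}(q,F_1)-\sum_{g\in S}M_g(\p)\,L_{\gamma^g,3}(-a_gF_1^g,\,q^g).
\end{equation}
Write $-a_gF_1^g=\sum_{g'}\tilde M_{g,g'}(\p)q^{g'}$. Here $g'$ runs over the elements $fg$ with $f\in S$, and each $q^{fg}$ has dispersion $b_g(\omega^*)^g=\omega$.

In every term on the right of \eqref{deg3}, the two variables in the second argument of $L_3$ have dispersion $\omega^*$, and the variable in the first argument has dispersion $\omega$. The multiplier of $D_0-\omega^*(\p)$ therefore cancels the factor $\Omega$ in \eqref{cubic}. So the symbol of $F_3$ at any triple of variables equals
\begin{equation}\label{F3}
\frac{E_1}{(k_1+k_2)(k_1+k_3)}+\frac{E_2}{(k_1+k_2)(k_2+k_3)}+\frac{E_3}{(k_1+k_3)(k_2+k_3)} .
\end{equation}
The polynomial $E_i$ collects the terms in which the $i$-th variable lies in the first argument of $L_3$. At a triple $(q^g,q^g,q^{g'})$ with $g\in S$, we have
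\begin{equation}\label{E3}
\begin{aligned}
E_3={}&\delta_{g',\id}\,\Lambda_\gamma\big(M_g(k_1)v_1,M_g(k_2)v_2,v_3\big)\\
&-M_g(k_1+k_2+k_3)\,\Lambda_{\gamma^g}\big(v_1,v_2,\tilde M_{g,g'}(k_3)v_3\big).
\end{aligned}
\end{equation}
All the necessary conditions follow from the fact that \eqref{F3} is a polynomial.

Multiply \eqref{F3} by $(k_1+k_3)(k_2+k_3)$ and set $k_1=k_2=-k_3=k\ne0$. This shows that $E_3$ vanishes there. With $v_1=v_2=v$ and $v_3=u$, formulas \eqref{Lam} and \eqref{E3} give
\[
\Big(\delta_{g',\id}\la M_g(k)v,u\ra-\la v,\tilde M_{g,g'}(-k)u\ra\Big)M_g(k)v=0 .
\]
Since $M_g\ne0$, the scalar factor vanishes identically:
\[
\tilde M_{g,g'}(-k)=\delta_{g',\id}\,M_g(k)^T .
\]
Thus $fg=\id$ for all $f,g\in S$, so $S=\{\sigma\}$ with $\sigma^2=\id$. For $M=M_\sigma$, the case $g'=\id$ is the last condition in \eqref{adm}. If $\sigma=\id$, then $\gamma^\sigma=\gamma$ trivially, and for $N=1$ every nonzero polynomial has the form \eqref{M}. This proves (a) for $\sigma=\id$.

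Now let $\sigma\ne\id$. At the triple $(q^\sigma,q^\sigma,q)$ we have $E_1=E_2=0$, so $E_3$ vanishes whenever $k_3=-k_2$. Writing $M_i=M(k_i)$, this condition is
\begin{equation}\label{res}
(\gamma^\sigma-\gamma)(k_1-k_2)\la M_2v_2,v_3\ra M_1v_1+k_1\Big(\la M_1v_1,v_3\ra M_2v_2-\la M_2v_1,v_3\ra M_1v_2\Big)=0 .
\end{equation}
Set $v_1=v_2$ and pair with $v_3$. The bracket drops out, and we get $\gamma^\sigma=\gamma$. Hence the bracket in \eqref{res} vanishes identically. Fix $k_1,v_1,v_3$ with $\la M_1v_1,v_3\ra=1$. Then
\[
M(k)=\la M(k)v_1,v_3\ra\,M(k_1),
\]
which has the form \eqref{M}. Part (a) is proved.

\subsection{Existence}

Let $(\sigma,M)$ be as in (b), so that $a,b\in\{1,-1\}$. Let $\iota$ be the involution on series in $q,w$ given by
\[
\iota(\p^nq)=a^n\p^nw,\qquad \iota(\p^nw)=a^n\p^nq,
\]
which also conjugates the coefficients if $\sigma$ is of the second kind. Since $\gamma^\sigma=\gamma$, the polynomial identities of Lemma \ref{sym} give
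\[
b\,\iota K(y,z)=L(-a\,\iota z,\iota y),\qquad -ab\,\iota L(y,z)=K(-a\,\iota z,\iota y)
\]
for all vector series $y,z$.

Let $D$ be the derivation of the pair $(\cF,\cG)$. Put $D'=b\,\iota D\iota$, $F'=-a\,\iota\cG$ and $G'=-a\,\iota\cF$. The last two identities, and \eqref{phase} with $\mu=-a$, yield
\[
D'q=K(q,F'),\quad D'w=L(G',w),\quad D'F'=L(q,F'),\quad D'G'=K(G',w).
\]
So $(F',G')$ is a B\"acklund pair. By \eqref{adm} it has the same linear part as $(\cF,\cG)$, and Lemma \ref{transfer} gives $\cG=-a\,\iota\cF$.

Now substitute $w=q^\sigma$ and put $F=\cF[q,q^\sigma]$. Then $\cG[q,q^\sigma]=-aF^\sigma$, and Lemma \ref{sym} gives
\[
D_Fq^\sigma=b\,K(q,F)^\sigma=L\big(\cG[q,q^\sigma],q^\sigma\big).
\]
The substitution therefore carries $D$ to $D_F$, also when $\sigma=\id$. It turns $D\cF=L(q,\cF)$ into \eqref{red}, which proves (b).

Finally, if $\sigma\neq\id$, then $q$ and $q^\sigma$ are independent, and $F$ has the same order as $\cF$. If $\sigma=\id$ and $N=1$, then $F=\cF[q,q]$. In both cases (c) follows from Proposition \ref{order} and the fact that the linear part has order $d$. This completes the proof of Theorem \ref{main}. \qed

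\begin{rem}\label{left}
The case $\sigma=\id$ requires $\omega=\omega^*$, so it occurs only for odd $\omega$. In that case, induction on the degree in \eqref{red}, using Lemma \ref{nonres}, shows that $F$ involves only $q(x,t)$ and its derivatives. Theorem \ref{main} thus classifies, for every $N$, all reductions of the even flows and all reductions that contain a conjugation or a second point.
\end{rem}

\section{The reductions of the $j$-th flow}

Let $\omega=(i/2)^{j-1}k^j$ with $j\ge2$. The condition $b\,\omega^\sigma=\omega^*$ means $b=a^j$ if $\sigma$ conjugates, and $b=(-1)^{j-1}a^j$ otherwise. For $M$ as in \eqref{M}, the last condition in \eqref{adm} says that
\[
C^T=(-a)^{d+1}C^\sigma
\]
and that the multiset of roots $\kappa_n$ is invariant under $\kappa\mapsto-a\kappa^\sigma$. This leaves four types. The first two require $\alpha$ to be purely imaginary.

\begin{center}\small
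\begin{tabular}{lllll}
\hline
$q^\sigma$, $j$ even & $q^\sigma$, $j$ odd & symmetry of roots & $C$ for $d=0,2$ & $C$ for $d=1$\\
\hline
$\bar q(x,t)$ & $\bar q(x,t)$ & $\kappa\mapsto-\bar\kappa$ & skew-Hermitian & Hermitian\\
$\bar q(x_0-x,t)$ & $\bar q(x_0-x,t_0-t)$ & $\kappa\mapsto\bar\kappa$ & Hermitian & Hermitian\\
$q(x,t_0-t)$ & $q(x,t)$ & $\kappa\mapsto-\kappa$ & skew-symmetric & symmetric\\
$q(x_0-x,t_0-t)$ & $q(x_0-x,t_0-t)$ & none & symmetric & symmetric\\
\hline
\end{tabular}
\end{center}

The series $\cF$ does not depend on $j$, so each row reduces a whole hierarchy by a single formula. We write $W=Cq^\sigma$, and $W_x$ denotes the derivative of this composite function. For $d=0$ the reduction is $r=2iW$. The table and Theorem \ref{main} give the following converse to Theorems 4.1 and 5.2 of \cite{WH}.

\begin{cor}
Let $N=1$ and $j\ge2$. The nonzero reductions of the $j$-th flow that contain no derivatives are $r=c\,q(x_0-x,t_0-t)$ with $c\in\C\setminus\{0\}$ and, only for purely imaginary $\alpha$,
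\[
r=c\,\bar q(x,t),\qquad
r=\begin{cases}ic\,\bar q(x_0-x,t),&j\text{ even},\\ ic\,\bar q(x_0-x,t_0-t),&j\text{ odd},\end{cases}
\]
with $c$ real and nonzero. No reduction of an odd flow involves $\bar q(-x,t)$, whatever its order.
\end{cor}

For $d=1$ the reduction is $r=2iF_\kappa[q,W]$, with $F_\kappa$ given by \eqref{step}. We write it out for the three classical hierarchies.

\subsection{The DNLSI hierarchy}

Let $\gamma=-1$. Using $h_x=h(\tilde\rho-\rho)$ in \eqref{step}, we get, for every $N$,
\begin{equation}\label{KNred}
r=2i\left(\kappa W-\Big(\frac Wh\Big)_x\right),\qquad h=\frac{1+\sqrt{1+4\la W,q\ra}}2 .
\end{equation}
The reduced second flow is $q_t=\frac i2q_{xx}+\frac12(\la r,q\ra q)_x$ with this $r$. The choice $N=1$, $\kappa=0$, $W=q(x,-t)$ gives the reverse-time reduction stated in Sec.~1.

\subsection{The DNLSII hierarchy}

Let $\gamma=0$. By \eqref{AB}, the first order reductions are
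\[
r=2i\left(\kappa W-W_x+\frac{\la W_x,q\ra}{1+\la W,q\ra}\,W\right).
\]
For $N=1$ the second flow becomes
\begin{equation}\label{CLLred}
q_t=\frac i2q_{xx}+i\kappa\,qWq_x-\frac{i\,q\,q_xW_x}{1+qW}.
\end{equation}
This hierarchy also has reductions with $d=2$. For $N=1$ they are
\[
r=2i\left(\kappa_1p_1-\frac{\p p_1}{1+qp_1}\right),
\]
where $(q_1,p_1)$ is the solution, vanishing with $q$, of the algebraic system
\[
q_1=\kappa_1q+\frac{q_x}{1+qp_1},\qquad p_1=\kappa_2W-\frac{W_x}{1+q_1W}.
\]

\subsection{The DNLSIII hierarchy}

Let $\gamma=1$ and $N=1$. Then $h=1/(1-qW)$, and \eqref{sc} gives
\[
r=2i\,\frac{\kappa W-W_x-W^2q_x}{1-q^2W^2}.
\]
For the odd flows we may take $W=q$ and $\kappa=0$, so that $r=-2iq_x/(1-q^2)$. With $q=\tanh\phi$ this is $r=-2i\phi_x$. The third flow
\[
q_t=-\tfrac14q_{xxx}-\tfrac{3i}4qq_xr_x-\tfrac38q^2r^2q_x
\]
then becomes the potential modified KdV equation $\phi_t=-\frac14(\phi_{xxx}-2\phi_x^3)$.

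\begin{rem}
The reduced local equations need not be new in themselves. For example, \eqref{CLLred} with $W=\bar q$ is the equation carried by one site of the Ablowitz--Ladik hierarchy; compare \cite{V,ASY}. Theorem \ref{main} shows that these equations and their nonlocal versions are reductions of the DNLS hierarchies, and that the list is exhaustive.
\end{rem}

\section{Discussion}

We have determined all reductions $r=F[q]$ with $F[0]=0$ of the scalar generalized KN hierarchies, for every $\alpha$ and every flow of order at least two. For the vector hierarchies we have determined all the complex or nonlocal ones. Each nonzero reduction in this classification uses a single involution and is given by the chain \eqref{chain}. At the formal level the chain may have any length. Finite differential order restricts the length to at most one, or to at most two for the CLL hierarchy. Differential order is thus a property that distinguishes the gauge equivalent DNLS hierarchies from one another.

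One case within our class is not settled: the reductions of odd flows with $N\ge2$ that involve only $q(x,t)$ and its derivatives. Theorem \ref{main}(b) produces such reductions, including linear ones with skew-symmetric $C$, of the kind found by Tsuchida \cite{T10}. We have not shown that it produces all of them, because the argument leading to \eqref{res} needs $\sigma\ne\id$.

Some constraints lie outside our class. These include constraints that are singular or nonzero at $q=0$, such as $r=\text{const}$ for the third GI flow, and constraints among the components of $q$. It would be interesting to classify these as well, and to extend the results to other Hermitian symmetric spaces. The soliton solutions of the reverse-time equations obtained from \eqref{KNred} also remain to be studied.

\end{document}
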